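\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\chg}{\mathrm{chg}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\title{Dynamic Graph Coloring with Sublogarithmically Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many colors are needed to keep a proper coloring of a fully dynamic $C$-colorable graph with $\beta$ recolorings per edge update. For constant $C$ and $\beta$, the randomized algorithm of Solomon and Wein uses roughly $\log^2 n$ colors. We show that for every fixed $C\ge5$ and $\beta>0$ the optimum against an oblivious adversary is $\log n/2^{\Theta(\log^* n)}$. More generally, let $\Lambda=1+\log^*n-\log^*\beta$.
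\begin{itemize}
\item We give a randomized algorithm that uses $O(C\log n/\log(1+\beta))$ colors. For every fixed $C$ it saves a further factor of $2^{\Omega(\Lambda)}$.
\item For $C\ge5$ we show that no algorithm saves more than a factor of $2^{O(\Lambda)}$, even if it knows all updates in advance.
\end{itemize}
Both bounds cover the range from polynomially small to polynomially large $\beta$.
\end{abstract}

\section{Introduction}

\subsection{Background}
A dynamic graph on $n$ vertices starts with no edges and changes by one edge insertion or deletion at a time. Suppose that it stays $C$-colorable and that we must keep a proper coloring of it. Since good colorings are NP-hard to find, Barba et al.~\cite{Barba} allow black-box access to a static algorithm that $C$-colors subgraphs of the current graph. They measure the number of colors against the number of \emph{recolorings}, that is, changes to the color of a vertex.

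For any $d$ they obtain $O(Cdn^{1/d})$ colors with $O(d)$ recolorings per update, or $O(Cd)$ colors with $O(dn^{1/d})$ recolorings. They also show that a constant number $c$ of colors forces $\Omega(n^{2/(c(c-1))})$ recolorings, even on forests. Solomon and Wein~\cite{SW} achieve $O(\beta)$ recolorings with $O(\frac C\beta\log^3n)$ colors deterministically. Against an oblivious adversary they use $\hat O(\frac C\beta\log^2n)$ colors, where $\hat O$ hides powers of $\log\log n$.

To our knowledge these are still the best published bounds for general $C$-colorable graphs. Later work concerns update times~\cite{Kashyop}, bounded arboricity~\cite{HNW}, implicit colorings~\cite{HNW,GG}, and triangle-free graphs of bounded degree~\cite{AY}.

The algorithm of~\cite{SW} spends a separate palette on each of $\log n$ time scales. This suggests two questions.

\begin{question}\label{q1}
Does a constant number of recolorings per update require $\Omega(\log n)$ colors?
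\end{question}

\begin{question}\label{q2}
What is the optimal number of colors as a function of $\beta$?
\end{question}

\subsection{Our results}
Logarithms are to base 2, and $\log^*x=0$ for $x\le1$. Throughout, $0<\beta\le n$ and
\[\Lambda=1+\log^*n-\log^*\beta .\]

\begin{theorem}\label{thm:upper}
There are an absolute constant $c_0$ and a randomized algorithm that colors any $n$-vertex dynamic graph that is always $C$-colorable with
\[O\left(\frac{C\log n}{\log(1+\beta)}\cdot\min\left\{1,\ \Lambda^2\,2^{-\Lambda/(c_0C)}\right\}\right)\]
colors. Against an oblivious adversary it makes at most $\beta$ amortized recolorings per update in expectation.
\end{theorem}

For constant $C$ and $\beta$ this is $o(\log n)$ colors, so the answer to Question~\ref{q1} is no. The next theorem shows that the iterated logarithm belongs to the problem.

\begin{theorem}\label{thm:lower}
Fix $\epsilon>0$, and let $C\ge5$ and $C\max\{1,1/\beta\}\le n^{1-\epsilon}$. There is an $n$-vertex dynamic graph, always $C$-colorable, for which every sequence of proper colorings with at most $\beta$ amortized recolorings per update uses
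\[\Omega\left(\frac{C\log n}{\log(1+\beta)}\cdot2^{-O(\Lambda)}\right)\]
colors.
\end{theorem}

The update sequence is fixed, so this bound holds for randomized and for offline algorithms. Together the theorems answer Question~\ref{q2} up to a factor of $2^{O(\log^*n)}$. For fixed $C$ they give more.

\begin{corollary}
For fixed $C\ge5$ and $n^{-0.99}\le\beta\le n$, the optimal number of colors against an oblivious adversary is $\Theta\big(\frac{\log n}{\log(1+\beta)}\big)\cdot2^{-\Theta(\Lambda)}$.
\end{corollary}

\noindent{\bf Remark.} We do not determine the constant in the exponent, and we leave open whether Theorem~\ref{thm:lower} extends to $C\le4$. Theorem~\ref{thm:upper} makes no claim about running time or adaptive adversaries.

\subsection{Technical overview}
\subsubsection{Overview of the algorithm}
As in~\cite{SW}, we cut time into nested periods. Each period has a coloring computed when it begins, which is proper on all older edges. A vertex may use this coloring if, in a random order, it precedes its neighbors along newer edges. This is the rule of Caro and Wei~\cite{Caro,Wei}. If each vertex takes the longest period it can, we already get $O(C\log n)$ colors and $O(1)$ recolorings.

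To do better, we give private colors only to a sparse set of levels and let the other levels share. Two levels that share colors agree on one old coloring, which handles the old edges between them. A recent edge joins a vertex that uses a long period to one that uses a much shorter period. The latter is either in a brief burst of activity, or its recent degree reveals the rough distance between the two levels. In the first case its neighbor can step aside cheaply. The second case is unlikely if that distance is random. Each use of this argument needs a few more exponentiations in the distance, which is the source of $\log^*n$.

The argument fails for vertices of very high recent degree. We give them better access to the private colors through a dynamic version of a weight process of Martinsson~\cite{Mar}.

\subsubsection{Overview of the lower bound}
We construct update sequences in which a slowly changing independent set covers only a small share of certain weighted sets, called probes. Probes are borrowed from Burling's construction~\cite{Burling,Pawlik}. Attaching vertices to disjoint copies of a smaller instance goes back to Zykov~\cite{Zykov}. One composition step divides the share by $p/4$ and multiplies the logarithm of the size by $O(p)$, where $p$ may be as large as the current size. Hence only $O(\log^*n)$ constant factors are lost. Our probes come in oppositely colored pairs, which keeps the chromatic number from growing.

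\section{Algorithm for general graphs}\label{sec:alg}
In this section we prove Theorem~\ref{thm:upper}. Put
\[B=\max\{2,\lceil\beta\rceil\},\qquad k\in\{0,\lfloor\Lambda/(c_0C)\rfloor\},\qquad m=2Ck,\qquad X=2^k.\]
The two choices of $k$ give the two terms of the minimum. Most of the work goes into the following statement.

\begin{theorem}\label{thm:core}
One can maintain a coloring with $O((m+1)C2^{-k}\log_Bn)$ colors that makes $O((B+m)M)$ expected recolorings on any fixed update sequence with $M$ insertions.
\end{theorem}

\subsection{Partition of update sequence}
We recolor nothing after a deletion. \emph{Step} $t$ consists of the $t$-th insertion and the deletions just before it, and $G_t$ is the graph after step $t$.

For $i\ge0$, cut the positive integers into consecutive \emph{periods of level $i$}, each of $B^i$ steps. Let $I_i(t)$ be the one containing $t$, and put $I_i(t)=I_0(t)$ for $i<0$. Let $D(v,I)$ be the total number of insertions at $v$ during $I$. Let $d_i(v,t)$ be the number of insertions at $v$ during $I_i(t)$ up to and including step $t$. Let $\varphi_I$ be a proper $C$-coloring of the graph just before $I$ begins.

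Let $L$ be the least multiple of $X$ with $B^L\ge n$. A level in $[0,L]$ is \emph{coarse} if it is a multiple of $X$, and \emph{fine} otherwise.

\subsection{Palettes and parameters}
A \emph{palette} of level $i$ has a changing set of \emph{members}. We require that at step $t$ no edge of $G_t$ inserted during $I_i(t)$ joins two members. Thus $\varphi_{I_i(t)}$ is proper on the members.

Every level $i\in[0,L]$ has a \emph{basic palette}. For each period it draws a uniformly random order of the vertices. A vertex is a member while it precedes every vertex joined to it by an insertion in this period. So $v$ is a member at step $t$ with probability at least $1/(d_i(v,t)+1)$.

We also need palettes that admit vertices of high degree more often. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:boost}
For each integer $g\ge1$ there is an integer $\theta(g)\ge g$, with $\log^*\theta(g)\le\log^*(g+C)+O(1)$, such that at any level $i$ one can maintain a \emph{$g$-boosted palette} with these properties.
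\begin{enumerate}
\item A vertex $v$ is a member at step $t$ with probability at least $g/\max\{d_i(v,t),\theta(g)\}$.
\item Within a period $I$, the membership of $v$ changes at most $1/g$ times in expectation. It does not change if $D(v,I)=0$.
\end{enumerate}
\end{lemma}

Set $g_0=X$, $\theta_0=\theta(g_0)$, $R=(2X\theta_0)^2$, $W=8XB^X$ and $h_1=R+W+C$. For each \emph{scale} $a=1,\dots,m$ set
\[g_a=B^{3h_a},\quad\theta_a=\theta(g_a),\quad\delta_a=3h_a\theta_a,\quad N_a=B^{3\delta_a},\quad h_{a+1}=h_a+N_a^{5^{N_a}}.\]
At the start, choose $\lambda_a$ uniformly from $\{N_a^{5^r}:0\le r<N_a\}$, and then an integer $H_a$ uniformly from $[\lambda_a^4,2\lambda_a^4)$. We always have
\begin{equation}\label{eq:sep}
R+H_1+\dots+H_{a-1}\le h_a<2\delta_a<H_a.
\end{equation}

Each scale adds $O(1)$ to $\log^*h_a$. So for $k\ge1$ we have $\log^*(B^{h_{m+1}})\le\log^*\beta+O(Ck)$. Choosing $c_0$ large makes $h_{m+1}\le\log_Bn$ in this case. In all cases $X\le L\le2\log_Bn$.

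Each coarse level also has a $g_a$-boosted palette for every $a=0,\dots,m$. The random choices for different palettes, periods and scales are independent. Each palette of a coarse level $i$ has $C$ private colors, assigned according to $\varphi_{I_i(t)}$.

\subsection{Sharing colors between levels}
Here $k\ge1$, since otherwise there are no fine levels. For $S\subseteq[m]$ let $H(S)=\sum_{a\in S}H_a$. By~\eqref{eq:sep} these sums are distinct, and they are at most $L$.

A \emph{shift} $s\in[0,2L]$ covers the levels $s-H(S)$ with $|S|=k$. Each shift covers at most $\binom mk$ levels of $[0,L]$, and each such level is covered by exactly $\binom mk$ shifts. For sets of size at most $d$, the greedy cover is within a factor $1+\ln d$ of the best fractional cover~\cite{Lovasz}. Hence $O(mL/\binom mk)$ shifts cover all levels. Fix such a cover, and for each fine level $j$ fix a representation $j=s-H(S)$ from it.

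Write $S=\{a_1>\dots>a_k\}$ and $p_r=s-H_{a_1}-\dots-H_{a_r}$, so that $p_0=s$ and $p_k=j$. At step $t$ the palette of level $j$ offers $v$ the color
\[\big(s;\ \varphi_{I_{p_0}(t)}(v),\dots,\varphi_{I_{p_k}(t)}(v)\big).\]
This color is constant during each period of level $j$. Other levels may offer the same tuple, so we restrict its use.

\begin{definition}
Let $q$ be a positive multiple of $\delta_a$. The periods of level $q-2\delta_a$ are the \emph{slices} for $(a,q)$. For a vertex $w$ and step $t$, put $\new=d_{q-2\delta_a}(w,t)$ and $\old=d_q(w,t)-\new$. Then $w$ \emph{claims} $(a,q)$ at step $t$ in either of two cases:
\begin{itemize}
\item a \emph{steady} claim: $2^{\lambda_a}\le\old<2^{\lambda_a^5}$;
\item a \emph{burst} claim: $\old<2^{\lambda_a}$ and $\new\ge\lambda_a^2\cdot\old$.
\end{itemize}
\end{definition}

Within a slice $\old$ is constant and $\new$ only grows. So a claim, once made, lasts to the end of the slice. Let $q_a(j)$ be the least multiple of $\delta_a$ that is at least $j+h_a$.

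\begin{definition}
A vertex $v$ is \emph{clear} at a fine level $j$ at step $t$ if, for every $a\in[m]$:
\begin{itemize}
\item[(C1)] $d_{j+h_a}(v,t)\le\theta_a$;
\item[(C2)] no vertex joined to $v$ by an insertion so far in $I_{j+h_a}(t)$ claims $(a,q_a(j))$;
\item[(C3)] $v$ claims $(a,q_a(j'))$ for every integer $j'$ with $|j'-j-H_a|\le h_a$.
\end{itemize}
\end{definition}

\paragraph{The algorithm.}
A palette is \emph{available} to $v$ if $v$ is a member and, when its level is fine, $v$ is clear at that level. After each step, every vertex uses an available palette of highest level. Ties are broken in a fixed order, basic palette first. Only the endpoints of the latest insertion can fail to be members of the basic palette of level 0. We keep two special colors, one for each of them, in case they have no available palette. Initially every vertex uses the basic palette of level $L$.

\subsection{Correctness}
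Suppose that $v$ and $w$ are adjacent in $G_t$ and have the same color. They do not use the same palette, since the coloring of its period is proper on its members. So they use different fine levels $j=s-H(S)$ and $j'=s-H(S')$ with the same shift.

Let $a$ be the largest element of $S\triangle S'$, say $a\in S'$. Put $p=s-H(\{b\in S:b>a\})$. The two tuples record $\varphi_{I_p(t)}$ in the same position, so this coloring agrees on $v$ and $w$. Hence $vw$ was inserted during $I_p(t)$.

By~\eqref{eq:sep}, $p\le j+h_a$ and $|j-j'-H_a|\le h_a$. By (C3) for $w$, the vertex $w$ claims $(a,q_a(j))$. This contradicts (C2) for $v$.

\subsection{Analysis}
\subsubsection{Number of colors}
The coarse levels use $(L/X+1)(m+2)C$ colors. Since $\binom mk\ge(2C)^k$, the fine levels use $O(mLC^{k+1}/\binom mk)=O(mCL/2^k)$ colors. This is the bound of Theorem~\ref{thm:core}.

\subsubsection{A charging lemma}
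For $g>0$ and $D(v,I)\ge g$, let
\[f_g(v,I)=\prod_{I'}\Big(1-\frac g{D(v,I')}\Big),\]
where $I'$ ranges over the periods of coarse level that strictly contain $I$.

\begin{lemma}\label{lem:charge}
For $h\ge0$, the sum of $f_g(v,I)$ over all pairs with $D(v,I)\ge g$ and level in $[0,L+h]$ is at most $2M(X+h)/g$.
\end{lemma}
\begin{proof}
Divide $f_g(v,I)$ evenly among the insertions at $v$ in $I$. Fix an insertion, at step $t$, and an endpoint $v$. For coarse $j$ put $x_j=g/\max\{g,D(v,I_j(t))\}$. The charge from level $i$ is at most $g^{-1}x_j\prod_{j'>j}(1-x_{j'})$, where $j$ is the highest coarse level not above $i$. Each $j$ arises from at most $X+h$ levels, and $\sum_jx_j\prod_{j'>j}(1-x_{j'})\le1$.
\end{proof}

Call $v$ \emph{exposed} at $(i,t)$ if at step $t$ it is a member of no basic palette of a coarse level above $i$. Exposure is independent of the boosted palettes and of all $\lambda_a,H_a$. For a period $I$ of level $i$, let $\pi(v,I)$ be the largest probability, over $t\in I$, that $v$ is exposed at $(i,t)$. If $D(v,I)\ge1$, then $\pi(v,I)\le f_{1/2}(v,I)$. Moreover,
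\begin{equation}\label{eq:pi}
\sum_v\ \sum_{I\text{ of level}<L}\pi(v,I)\le WM.
\end{equation}
To see this, let $I'$ be the lowest coarse period strictly containing $I$. Then $\pi(v,I)=0$ if $D(v,I')=0$, and $\pi(v,I)\le f_{1/2}(v,I')$ otherwise. Each $I'$ arises at most $2B^X$ times, so Lemma~\ref{lem:charge} gives~\eqref{eq:pi}.

\subsubsection{Number of recolorings}
Consider a recoloring of $v$ between steps $t$ and $t+1$. At most $4M$ recolorings concern an endpoint of one of these two insertions. In any other case, let $i$ be the level that $v$ uses at step $t$.

If $I_i(t)$ ends at $t$, call the recoloring an \emph{expiry}. Level $L$ has at most $nM/B^L\le M$ expiries, so we consider only expiries with $i<L$. Such an expiry is \emph{regular} if at step $t$ the vertex $v$ is clear at every fine level in $(i,i+R]$.

If $I_i(t)$ does not end, then at levels $i$ and above the basic memberships of $v$ and the colors offered to it do not change. So $v$ uses, at one of the two steps, a palette of some level $j\ge i$ that is unavailable at the other. It is exposed at both $(j,t)$ and $(j,t+1)$. Either this palette is boosted, or $j$ is fine and $v$ is clear at $j$ at exactly one of the two steps. We call these a \emph{boosted change} and a \emph{status change}.

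\begin{lemma}\label{lem:regular}
The expected number of boosted changes and regular expiries is $O((B+m)M)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:boost} and~\ref{lem:charge}, the $g_a$-boosted palettes cause at most $\sum f_{1/2}(v,I)/g_a\le4M$ boosted changes in expectation.

For a regular expiry, let $r=i+1$ and $D_j=D(v,I_j(t))$. The vertex $v$ is a member of no basic palette at the levels $r,\dots,\min\{r+R-1,L\}$, and of no coarse palette above level $i$. In particular $D_r\ge1$. The pair $(v,I_r(t))$ accounts for at most $B$ possible expiries. It suffices to bound their probabilities by quantities that sum to $O(M)$ over these pairs.

If $D_r>\theta_0$, the probability is at most $f_{g_0}(v,I_r(t))$, and these sum to at most $2M$. Otherwise it is at most the smaller of
\[\prod_{r<j\le\min\{r+R-1,L\}}\Big(1-\frac1{2D_j}\Big)\qquad\text{and}\qquad f_{1/2}(v,I_r(t)).\]
Divide this quantity evenly among the $D_r$ insertions. Fix an insertion and an endpoint $v$. Let $r_0\le L$ be the highest level at which its period contains at most $\theta_0$ insertions at $v$. By the first bound, the charges from levels in $(r_0-R,r_0]$ telescope to at most 2. By the second, the charges from lower levels total at most
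\[\sum_{u\ge R}\Big(1-\frac1{2\theta_0}\Big)^{\lfloor u/X\rfloor}\le2X\theta_0\,e^{-2X\theta_0}\le1.\qedhere\]
\end{proof}

For the next two lemmas fix a scale $a$, and drop it from the subscripts.

\begin{lemma}\label{lem:c13}
The expected number of expiries for which (C1) or (C3) fails at scale $a$, at some fine level $j\in(i,i+R]$, is $O(M)$.
\end{lemma}
\begin{proof}
If (C1) fails, then $I'=I_{i+2h}(t)$ has $D(v,I')>\theta$. The vertex is a member of no $g$-boosted palette above level $i$, which has probability at most $f_g(v,I')$. Each $I'$ arises from $B^{2h}$ periods. Lemma~\ref{lem:charge} bounds the total by $B^{2h}\cdot2M(X+2h)/B^{3h}=O(M)$.

If (C3) fails, then $v$ does not claim $(a,q)$ for some multiple $q$ of $\delta$ in $[i+H,i+H+2\delta]$. Condition on $\lambda$. For given $v$ and $t$, each unclaimed $q$ has one of three types.
\begin{enumerate}
\item $\old<2^\lambda$ and $\new<\lambda^2\old$. Then $(1+\lambda^{-2})d_{q-2\delta}(v,t)<d_q(v,t)\le2^{2\lambda}$. Since $d_q(v,t)$ is nondecreasing in $q$, there are $O(\lambda^3)$ such $q$.
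\item $\new<2^{\lambda^5}\le\old$. Then $d_{q-2\delta}(v,t)<2^{\lambda^5}\le d_q(v,t)$, so there are at most two such $q$.
\item $\old\ge2^{\lambda^5}$ and $\new\ge2^{\lambda^5}$.
\end{enumerate}
The random interval $[i+H,i+H+2\delta]$ contains a $q$ of the first two types with probability $O(\delta/\lambda)$. The vertex must also be exposed at $(i,t)$. By~\eqref{eq:pi}, these types contribute $O(WM\delta/N)=O(M)$.

For the third type, call a period $I$ \emph{heavy} for $v$ if $D(v,I)\ge Q:=2^{\lambda^5}/B^{2\delta}$. The minimal heavy periods for $v$ are disjoint. Hence, summed over $v$, at most $2M/Q$ periods have two or more heavy children.

In the third type, the current slice and some earlier slice of $I_q(t)$ are heavy. Their lowest common ancestor has two heavy children and has level in $(q-2\delta,q]$. So at most $4M/Q$ pairs $(v,I_q(t))$ occur. Each contains at most $2B^{2\lambda^4+2\delta}$ periods of level $i\ge q-H-2\delta$. The total is at most $8MB^{3\lambda^4}/2^{\lambda^5}\le8M$, because $\lambda\ge3\log B$.
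\end{proof}

It remains to count the recolorings caused by (C2). Call $(v,t)$ \emph{blocked} at scale $a$ if there are a fine level $j$ and an insertion $e=vw$ such that, with $q=q_a(j)$:
\begin{itemize}
\item $v$ is exposed at $(j,t)$, and $d_{j+h}(v,t)\le\theta$;
\item $e$ occurs at a step $t_e\le t$ of $I_{j+h}(t)$;
\item $t$ is the first or the last step of its slice at which $w$ claims $(a,q)$.
\end{itemize}

Consider an expiry that is neither regular nor counted by Lemma~\ref{lem:c13} at any scale. At some scale and some level $j\in(i,i+R]$, (C1) holds and (C2) fails. Since $q_a(j)-2\delta\le j-R\le i$, step $t$ ends a slice. So $(v,t)$ is blocked.

Now consider a status change at level $j$. By~\eqref{eq:sep}, conditions (C1) and (C3) depend only on counts of $v$ at levels at least $j$, so they hold at both steps. Hence a claim relevant to (C2) begins or ends, and $(v,t)$ or $(v,t+1)$ is blocked. Thus the following lemma completes the proof of Theorem~\ref{thm:core}.

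\begin{lemma}\label{lem:blocked}
The expected number of pairs blocked at scale $a$ is $O(M)$.
\end{lemma}
\begin{proof}
\emph{Steady claims.} The ranges $[2^\lambda,2^{\lambda^5})$ for the $N$ possible values of $\lambda$ are disjoint. So a given vertex makes a steady claim on a given $(a,q)$ at a given step with probability at most $1/N$. Such a claim lasts for the whole slice, so a period of level $j$ contains at most $2B^{2\delta}$ relevant steps. At each of them there are at most $\theta$ choices of $w$. By~\eqref{eq:pi}, the contribution is at most $WM\cdot2B^{2\delta}\theta/N=O(M)$.

\emph{Burst claims.} Condition on $\lambda$. Fix $e$, its endpoint $v$, and $q$. List the slices of $I_q(t_e)$ in which $w$ makes a burst claim on $(a,q)$, from the slice of $e$ onward. Call the first two \emph{ordinary} and the others \emph{exceptional}. Each listed slice has at most two relevant steps.

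We first count exceptional slices. Fix $w$ and a period of level $q$ that has some. Let $z_1<z_2$ be its last two slices with a burst claim by $w$, and let $A<2^\lambda$ be the value of $\old$ in $z_2$. An insertion with an exceptional slice precedes $z_1$. The claim in $z_1$ shows that there are at most $A/\lambda^2$ such insertions. They have at most $AB^{2\delta}/\lambda^2$ exceptional slices in total.

Charge $B^{2\delta}/\lambda^2$ to each of the $A$ insertions at $w$ that precede $z_2$ in this period. If the insertion at step $t'$ is charged, then
\[1\le D(w,I_{q-2\delta}(t'))\le A<2^\lambda\qquad\text{and}\qquad D(w,I_q(t'))\ge2A.\]
This doubling can happen for at most $2\lambda$ values of $q$. So there are at most $4MB^{2\delta}/\lambda\le4M$ exceptional slices overall.

For ordinary slices, fix $e$ and $v$. Let $j^*<L$ be the highest level with $d_{j^*+h}(v,t_e)\le\theta$. If $e$ witnesses that $(v,t)$ is blocked using level $j$, then $j\le j^*$. Also $d_{j^*+h}(v,t)\le2\theta$, because all insertions from $t_e$ to $t$ lie in $I_{j+h}(t)$. So $v$ is exposed at $(j,t)$ with probability at most
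\[\Big(1-\frac1{2\theta+1}\Big)^{\lfloor(j^*-j)/X\rfloor}.\]
For given $q$ and $t$ it suffices to consider the highest $j$ that meets the conditions other than exposure. If $q=q_a(j^*)-u\delta$, then $j^*-j>(u-1)\delta$. Since $\delta\ge X(2\theta+1)$, the probability is at most $e^{1-u}$. There are at most four relevant steps for each $u\ge0$. So each pair $(e,v)$ contributes $O(1)$.
\end{proof}

\subsection{Reducing the number of recolorings to $\beta$}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assign each vertex independently and uniformly to one of $\ell$ groups. Run Theorem~\ref{thm:core} on the edges inside groups, and color each vertex by the pair consisting of its group and its color there. Each insertion reaches the algorithm with probability $1/\ell$. So $\ell=O((m+1)B/\beta)$ gives at most $\beta$ expected recolorings per insertion. Since $B/(\beta\log B)=O(1/\log(1+\beta))$, the number of colors is
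\[O\left((m+1)^2\,2^{-k}\cdot\frac{C\log n}{\log(1+\beta)}\right).\]
Take the better of the two choices of $k$.
\end{proof}

\section{Lower bound for general graphs}
In this section we prove Theorem~\ref{thm:lower}. The notation of Section~\ref{sec:alg} is no longer in force.

\subsection{Gadgets}
\begin{definition}
A \emph{gadget} of \emph{mass} $t$ and integer \emph{cost} $\mu$ is a sequence of graphs $G_1,\dots,G_N$ on a set $V$, called \emph{frames}. For each frame $\sigma$ and \emph{side} $z\in\Z_2$ it has nonnegative vertex weights $w_{\sigma,z}$ of total $t$. Their support is the \emph{probe} $P_{\sigma,z}$. We require the following.
\begin{itemize}
\item[(G1)] $|V|\le\mu$, and at most $\mu$ edge updates lead from the empty graph through $G_1,\dots,G_N$ and back.
\item[(G2)] For each $\sigma$ there are a set $F_\sigma\supseteq P_{\sigma,0}\cup P_{\sigma,1}$ that induces a forest in $G_\sigma$, and a proper $\Z_2$-coloring $\chi_\sigma$ of $G_\sigma-F_\sigma$. For every frame $\tau$ there is a bit $\eta(\sigma,\tau)$ such that $\chi_\sigma=\eta(\sigma,\tau)+z$ on $P_{\tau,z}\setminus F_\sigma$ for both $z$.
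\end{itemize}
\end{definition}

By (G2), every frame is 4-colorable. The pairs $(\sigma,z)$, in lexicographic order, are the \emph{moments}. A \emph{history} assigns to each moment an independent set $I_{\sigma,z}$ of $G_\sigma$. For a uniformly random moment, put
\[\val=\E\,[w_{\sigma,z}(I_{\sigma,z})],\qquad\hit=\Pr[I_{\sigma,z}\cap P_{\sigma,z}\ne\emptyset].\]
Let $\chg$ be the total size of the symmetric differences of consecutive sets. A gadget of mass 1 is \emph{$(\kappa,R)$-hard} if every history satisfies
\begin{equation}\label{eq:hard}
\val\le\kappa\cdot\hit+\frac{\chg}{R\mu}.
\end{equation}

A single vertex with a single frame is $(1,R)$-hard for every $R$. Hardness is preserved if we repeat each frame equally often. It is also preserved if we play the whole gadget $T$ times and multiply the cost by $T$. In both cases, average~\eqref{eq:hard} over the corresponding subsequences.

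\subsection{Composing gadgets}
Call an integer $S\ge\max\{2,\mu,N,R,1/\kappa\}$ a \emph{size bound} for a $(\kappa,R)$-hard gadget.

\begin{lemma}\label{lem:compose}
Let $\Pi$ be $(\kappa,R)$-hard with size bound $S$, where $4\mid R$, and let $1\le p\le S$ be an integer. Then there is a $(4\kappa/p,R/4)$-hard gadget with size bound $S^{c_1p}$, for an absolute integer constant $c_1$.
\end{lemma}

\begin{proof}
We build gadgets $\Gamma_1=\Pi,\Gamma_2,\dots,\Gamma_p$. The gadget $\Gamma_t$ has mass $t$ and cost $t\mu_t$, where $\mu_1=\mu$, and all its histories satisfy
\begin{align}
\val&\le(2+t/p)\,\kappa+4\,\chg/(R\mu_t),\label{eq:one}\\
\val&\le4\kappa\cdot\hit+4\,\chg/(R\mu_t).\label{eq:two}
\end{align}
Dividing the weights of $\Gamma_p$ by $p$ then gives the required hardness, by~\eqref{eq:two}.

\paragraph{Construction.}
Let $b=\lceil2\mu(\mu+p+1)p^2/\kappa\rceil$. Obtain $\Pi'$ by playing $\Pi$ a total of $2Nb$ times and repeating each frame $R\mu$ times. It has cost $\mu'=2Nb\mu$ and $N'=NR\mu'$ frames. Each frame $\sigma$ of $\Pi'$ is a repetition of a frame $\bar\sigma$ of $\Pi$. Given $\Gamma_t$, put
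\[M=NRb\mu_t,\qquad\mu_{t+1}=2N'b\mu_t=2M\mu'.\]

The gadget $\Gamma_{t+1}$ has $M$ \emph{upper copies} of the vertex set of $\Pi$. It has a \emph{lower copy} of the vertex set of $\Gamma_t$ for each $(\tau,c,z)\in[N]\times[b]\times\Z_2$. For each $(\tau,c)$ and each upper copy there is exactly one edge called a \emph{link}. For some $z$, it joins a vertex of $P_{\tau,z}$ in that upper copy to a vertex of the lower copy $(\tau,c,z)$. The links are present in every frame, and we choose them below.

The new frames are the tuples $(\sigma,c,\rho,y)$ in lexicographic order, where $\sigma\in[N']$, $c\in[b]$, and $(\rho,y)$ is a moment of $\Gamma_t$. In such a frame:
\begin{itemize}
\item every upper copy shows frame $\sigma$ of $\Pi'$;
\item the two \emph{running} lower copies $(\bar\sigma,c,0)$ and $(\bar\sigma,c,1)$ show frame $\rho$ of $\Gamma_t$, and the other lower copies have no internal edges;
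\item side $z$ has the weights $w_{\sigma,z+1}/M$ on each upper copy, and the weights of moment $(\rho,y)$ of $\Gamma_t$ on the copy $(\bar\sigma,c,z)$.
\end{itemize}
The number of updates is at most $M\mu'+2NbM+2N'b\,t\mu_t\le(t+1)\mu_{t+1}$. The number of vertices obeys the same bound, so (G1) holds. There are $N(2N'b)^{p-1}$ frames in $\Gamma_p$, and $\mu_p=\mu(2N'b)^{p-1}$. Since $N'b\le S^{O(1)}$, the size bound follows.

\paragraph{Colorability.}
In frame $(\sigma,c,\rho,y)$, let $F$ consist of $F_\sigma$ in every upper copy and $F_\rho$ in both running copies. Each upper copy has only one link to the running copies, so $F$ induces a forest. It contains both current probes.

Outside $F$, color the upper copies by $\chi_\sigma$ and the running copy $(\bar\sigma,c,z)$ by $\chi_\rho+z$. Give each other lower copy $(\tau,c',z)$ the constant color $\eta(\bar\sigma,\tau)+z+1$. Links to running copies have their upper end in $F$. Every other link has its upper end in $F$ or is properly colored.

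Consider the probe of side $z$ of any frame $(\sigma',c',\rho',y')$. If $(\bar\sigma',c')\ne(\bar\sigma,c)$, then outside $F$ its upper and lower parts both have color $\eta(\bar\sigma,\bar\sigma')+z+1$. Otherwise its upper part lies in $F$, and outside $F$ its lower part has color $\eta(\rho,\rho')+y'+z$. This proves (G2).

\paragraph{Choice of links.}
Let $\bar w$ be the average of the weights of $\Gamma_t$ over its moments, divided by $t$. It is a probability distribution. We need the following property for all $\tau$ and $z$.
\begin{itemize}
\item[($*$)] Let $A$ be a set of at least $M/p$ vertices from the upper copies of $P_{\tau,z}$. Let $W_c$ be the set of vertices of the copy $(\tau,c,z)$ with no link to $A$. Then $\frac1b\sum_c\bar w(W_c)\le\kappa/p$.
\end{itemize}
Fix $\tau$ and choose its links independently. For each, pick $z$ uniformly, the upper end uniformly in $P_{\tau,z}$, and the lower end according to $\bar w$. Fix $z$, a set $A$ as above, and any sets $W_c$ of average weight above $\kappa/p$. The probability that no link joins $A$ to these sets is at most
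\[\exp\Big(-\frac{|A|}{2\mu}\sum_c\bar w(W_c)\Big)\le e^{-M(\mu+p+1)}.\]
There are at most $2\cdot2^{M\mu}\cdot2^{bt\mu_t}\le2^{M(\mu+p+1)}$ such choices. So links satisfying ($*$) exist.

\paragraph{Hardness.}
Fix a history of $\Gamma_{t+1}$, and split $\chg=\chg_{\rm up}+\chg_{\rm low}$ between upper and lower vertices. The moments with first index $\sigma$ form a \emph{block}. Let $A_\sigma$ be the set of upper vertices that are in the independent set throughout this block. Let $a_{\sigma,z}$ be the fraction of upper copies in which $A_\sigma$ meets $P_{\sigma,z}$.

Using $A_\sigma$ on both sides gives a history of $\Pi'$ in each upper copy. These histories have at most $\chg_{\rm up}$ changes in total. Any other upper vertex that appears in the independent set during the block changes within it. Applying~\eqref{eq:hard} to each copy, the upper vertices contribute to $\val$ at most
\[\kappa\,\E[a_{\sigma,z}]+\frac{\chg_{\rm up}}{MR\mu'}+\frac{\chg_{\rm up}}{MN'}\le\kappa\,\E[a_{\sigma,z}]+\frac{4\,\chg_{\rm up}}{R\mu_{t+1}}.\]

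For fixed $(\sigma,c,z)$, the moments $((\sigma,c,\rho,y),z)$ give a history of $\Gamma_t$ on the copy $(\bar\sigma,c,z)$. Let $g_{\sigma,z}$, $u_{\sigma,z}$ and $e_{\sigma,z}$ be the averages over $c$ of its $\val$, its $\hit$, and its error term $4\,\chg/(R\mu_t)$. There are $2N'b$ such histories, so $\E[e_{\sigma,z}]\le4\,\chg_{\rm low}/(R\mu_{t+1})$. Therefore
\begin{equation}\label{eq:sum}
\val\le\E[\kappa a_{\sigma,z}+g_{\sigma,z}-e_{\sigma,z}]+\frac{4\,\chg}{R\mu_{t+1}}.
\end{equation}

If $a_{\sigma,z}\ge1/p$, then ($*$) gives $g_{\sigma,z}\le t\kappa/p\le\kappa$, and the bracket is at most $2\kappa$. Otherwise~\eqref{eq:one} for $\Gamma_t$ bounds it by $\kappa/p+(2+t/p)\kappa$. This proves~\eqref{eq:one} for $\Gamma_{t+1}$.

For~\eqref{eq:two}, replace $a_{\sigma,z}$ by $a_{\sigma,z+1}$ in~\eqref{eq:sum}, which leaves the expectation unchanged. If $a_{\sigma,z+1}>0$, every moment of side $z$ in the block is a hit, and the bracket is at most $4\kappa$ by~\eqref{eq:one}. If $a_{\sigma,z+1}=0$, the bracket is at most $4\kappa u_{\sigma,z}$ by~\eqref{eq:two} for $\Gamma_t$, and at least a $u_{\sigma,z}$ fraction of those moments are hits. Averaging gives~\eqref{eq:two} for $\Gamma_{t+1}$.
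\end{proof}

\begin{lemma}\label{lem:iterate}
Let $n,R\ge2$ be integers and $k=1+\max\{0,\log^*n-\log^*R\}$. There is a $(\kappa,R)$-hard gadget on at most $n$ vertices with $1/\kappa\ge2^{-O(k)}\log n/\log R$.
\end{lemma}
\begin{proof}
Let $S_0=4^kR$. The single vertex is $(1,S_0)$-hard, and it suffices if $S_0>n$. Otherwise start from it and apply Lemma~\ref{lem:compose} with $p=\min\{S,\lfloor\log n/(c_1\log S)\rfloor\}$, where $S$ is the current size bound. Stop if $p=0$, or after an application with $p<S$.

The size bound never exceeds $n$. Every application with $p=S$ raises it to at least $2^S$, so there are $j\le k$ applications. At the end, $\log n/(2c_1)\le\log S=c_1^j(\prod p)\log S_0$, while $1/\kappa=4^{-j}\prod p$.
\end{proof}

\subsection{From gadgets to colorings}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[q=\lfloor(C-1)/4\rfloor,\qquad\ell=\max\{1,\lfloor1/(32\beta)\rfloor\},\qquad R=\lceil64\beta\ell\rceil+1.\]
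Take the gadget of Lemma~\ref{lem:iterate} on at most $\lfloor n/(q\ell)\rfloor\ge n^\epsilon$ vertices, and repeat its frames so that $N\ge\mu$.

Take $q$ copies of it. Replace each vertex by $\ell$ \emph{twins} and each edge by a complete bipartite graph, and pad with isolated vertices. The update sequence first inserts all edges between different copies. It then performs many identical \emph{rounds}. A round goes from the empty gadget through all frames and back, in all copies together. Between frames, deletions come before insertions.

We add tests to each round. Give $v$ the mass $w_{\sigma,z}(v)/(2N)\le1/\mu$ at moment $(\sigma,z)$, so that each copy has total mass 1. For each $v$, cut the moments into consecutive \emph{segments} of mass at most $2/\mu$, all but the last of mass at least $1/\mu$. There are at most $2\mu$ segments per copy. Just before the first moment of each segment, insert and at once delete the edge between each pair of twins of $v$.

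A round has at most $3q\ell^2\mu$ updates. At most one test edge is present at a time, so the graph is always colorable with $4q+1\le C$ colors.

Consider a sequence of proper $K$-colorings with at most $\beta$ amortized recolorings per update. If there are enough rounds, one of them has $r\le4\beta q\ell^2\mu$ recolorings. Fix that round. Each color defines a history in each copy, consisting of the vertices that have a twin of that color.

Call a segment of $v$ \emph{bad} if at one of its moments the twins of $v$ have fewer than $\ell/2$ colors. This is impossible if $\ell=1$. Otherwise $\beta\ell\le1/32$. Twins that are not recolored from the start of the test to the end of the segment have distinct colors. So a bad segment accounts for more than $\ell/2$ recolorings. The bad segments thus have total mass at most $(2r/\ell)(2/\mu)\le q/2$. Hence the sum of $\val$ over all colors and copies is at least $q\ell/4$.

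At any moment a color occurs in at most one copy, so the sum of $\hit$ is at most $K$. The sum of $\chg$ is at most $2r$. By~\eqref{eq:hard},
\[\frac{q\ell}4\le\kappa K+\frac{2r}{R\mu}\le\kappa K+\frac{q\ell}8.\]
So $K\ge q\ell/(8\kappa)$. Since $R\ge\beta$ and $\ell/\log R=\Omega(1/\log(1+\beta))$, Lemma~\ref{lem:iterate} gives the theorem.
\end{proof}

\appendix
\section{Boosted palettes}\label{app}
We prove Lemma~\ref{lem:boost}. The weight process and the change of measure follow Martinsson~\cite{Mar}. Favoring a random color class of a neighborhood is an idea of Johansson~\cite{Joh}; see also~\cite{Dhawan} for static results on locally colorable graphs. What we need in addition is stability under updates.

Fix a period $I$. Let $d(v)$ be the number of insertions at $v$ in $I$ so far. Call an edge \emph{recent} if it is present and was inserted during $I$.

\begin{lemma}\label{lem:fixed}
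Let $Z\ge1$ be an integer, and put $p=(2C)^{-4Z}/2$, $\gamma=Z/p$ and $F=3\gamma(1+\gamma e^\gamma)$. For $\Delta\ge\gamma$ one can maintain a random set of vertices with $d(v)\le\Delta$ that spans no recent edge. At each step, each vertex with $d(v)\le\Delta$ belongs to it with probability between $Z/(2\Delta)$ and $Z/\Delta$. The membership of each vertex changes at most $F/\Delta$ times in expectation.
\end{lemma}

\begin{proof}
At the start of $I$, sample each vertex with probability $\gamma/\Delta$ and order the vertices uniformly at random. Give each $u$ a uniform $\xi_u\in[0,1)$ and a uniform $c_u\in[C]$. At each step, run the following process on the graph of recent edges among the sampled vertices with $d(u)\le\Delta$.

All weights start at $p$. Visit the vertices in order, and let $x(u)$ be the weight of $u$ when it is visited.
\begin{itemize}
\item If $x(u)>1/2$ or $\xi_u\ge2x(u)$, do nothing.
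\item Otherwise, if $\xi_u<x(u)$, put $u$ in the set and give its later neighbors weight 0.
\item Otherwise, take a proper $C$-coloring of the graph induced by the later neighbors of $u$, chosen as a function of that graph alone. Multiply the weights in class $c_u$ by $2C$, and give the other classes weight 0.
\end{itemize}
The resulting set spans no recent edge.

\emph{Membership probability.} Condition on the sample and the order, with $v$ taking part. Each weight is a martingale, since the expected multiplier is $(1-2x)+x\cdot2C/C=1$. Let $\Pr^*$ be the measure with density $x(v)/p$. Then $v$ joins the set with probability $p\Pr^*[x(v)\le1/2]\le p$.

Under $\Pr^*$, visits to earlier non-neighbors of $v$ have their usual law. An earlier neighbor $u$ with $x(u)\le1/2$ favors the class of $v$ with probability $2x(u)$, and otherwise does nothing. This never increases the weight of another neighbor of $v$, because that neighbor cannot be in the class of $v$. So the weights of the earlier neighbors of $v$ are supermartingales under $\Pr^*$.

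We have $x(v)=p(2C)^Y$ under $\Pr^*$, where $Y$ counts the neighbors that favor $v$. Averaging over the sample and the order gives $\E^*Y\le2p\gamma=2Z$. By Markov's inequality, $Y\le4Z$ with probability at least $1/2$, and then $x(v)\le1/2$. Multiplying by the sampling probability $\gamma/\Delta$ gives both bounds.

\emph{Number of changes.} Let $H$ be the multigraph of all insertions in $I$ after which both endpoints still have $d\le\Delta$. It has maximum degree at most $\Delta$ and contains every edge that the process ever uses.

Let $U$ be the set of endpoints of simple paths from $v$ in $H$ whose vertices are all sampled and decrease in the order, except possibly at the last step. The membership of $v$ depends only on the part of the current graph induced by $U$. So it changes only when a vertex of $U$ drops out, or when an edge of $H[U]$ is inserted or deleted.

Call a simple path from $v$ \emph{relevant} if its vertices are all sampled and decrease except possibly at the last two steps. Every vertex of $U$ ends a relevant path. So does every edge of $H[U]$: follow a defining path until it first meets an endpoint of the edge, and append the edge. The expected number of relevant paths is at most
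\[\frac\gamma\Delta+\sum_{r\ge1}\frac{\Delta^r(\gamma/\Delta)^{r+1}}{(r-1)!}=\frac\gamma\Delta(1+\gamma e^\gamma).\]
Each accounts for at most three changes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Let $b$ be the least positive integer with $Z:=2^{b-2}\ge8bg$. Put $\theta=\lceil c\,gZF\rceil$ for a large absolute constant $c$. Then $\theta\ge\max\{g,\gamma\}$ and $\log^*\theta\le\log^*(g+C)+O(1)$.

Choose $s\in\{0,\dots,b-1\}$ uniformly, and put $\Delta_r=\theta\,2^{s+rb}$ for $r\ge0$, up to the first value that is at least $|I|$. Maintain a set $J^r$ for each $\Delta_r$ by Lemma~\ref{lem:fixed}, with independent randomness. The \emph{rank} of $v$ is the least $r$ with $d(v)\le\Delta_r$. A vertex of rank $r$ is a member if it lies in $J^r$ and no vertex joined to it so far in $I$ lies in any $J^{r'}$ with $r'>r$. No recent edge joins two members.

For a vertex of rank $r$, the second condition is independent of the first. It fails with probability at most $\Delta_r\sum_{r'>r}Z/\Delta_{r'}\le1/2$. With probability at least $1/b$ over $s$, we have $\Delta_r\le2\max\{d(v),\theta\}$. So $v$ is a member with probability at least
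\[\frac Z{8b\max\{d(v),\theta\}}\ge\frac g{\max\{d(v),\theta\}}.\]

Now fix $s$. The membership of $v$ can change in three ways. First, its membership in some $J^r$ may change. This happens at most $\sum_rF/\Delta_r$ times in expectation. Second, it may reach rank $r$ while it lies in $J^r$, which contributes at most $\sum_rZ/\Delta_r$.

Third, the second condition may change while $v$ has rank $r$ and lies in $J^r$. This requires a newly joined vertex that lies in a higher set, or a change in a higher set at one of at most $\Delta_r$ joined vertices. The expected number of such steps is at most $\Delta_r\sum_{r'>r}(Z+F)/\Delta_{r'}\le Z+F$. Independently, at each of them $v\in J^r$ with probability at most $Z/\Delta_r$.

The total is $O(ZF/\theta)\le1/g$. If $D(v,I)=0$, then $v$ has rank 0 and is isolated in the process throughout, so its membership never changes.
\end{proof}

\end{document}
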